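\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ds}{\partial\hspace{-0.2cm}/\hspace{0.05cm}}
\newcommand{\Ds}{D\hspace{-0.25cm}/\hspace{0.08cm}}
\newcommand{\on}{\overline\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step} #1.}

\begin{document}
\title{Partial regularity of stationary Dirac-harmonic maps\\ and its failure}
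\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Xu proved that a stationary Dirac-harmonic map $(\phi,\psi)$ in dimension $n\ge3$ is smooth off a closed $H^{n-2}$-null set if $\psi\in W^{1,p}$ with $p>\frac{2n}3$. That hypothesis forces $\psi\in L^q$ with $q>2n$, the scale invariant exponent. We prove the same conclusion, for every compact target, if merely $\psi\in L^q$ with $q>2n-2+\frac{2(n-3)}{n(2n-5)}$. For $n=3$ this is $q>4$. We also show that for $n\ge4$ an extra hypothesis is necessary: there are stationary Dirac-harmonic maps with $\psi\in L^q$ for all $q<2n-2$ whose singular set has positive Lebesgue measure. So for $n\ge4$ the critical exponent is determined up to an error smaller than $\frac1n$.
\end{abstract}

\section{Introduction}

Dirac-harmonic maps couple a map between Riemannian manifolds to a spinor field along it. Chen-Jost-Li-Wang \cite{CJLW} introduced them as a version of the supersymmetric sigma model with commuting variables. This paper asks how much integrability of the spinor is needed for partial regularity. We first fix the setting.

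Let $(M,g)$ be a closed spin manifold of dimension $n\ge3$ with spinor bundle $\Sigma$, and let $N\subset\R^K$ be a closed Riemannian manifold. We write $\gamma_\alpha$ for Clifford multiplication by the members $e_\alpha$ of a local orthonormal frame, and $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product. The connections on $\Sigma$ and $\Sigma\otimes\phi^*TN$ are $\nabla$ and $\on$. The Dirac operators are $\ds=\gamma_\alpha\nabla_\alpha$ and $\Ds=\gamma_\alpha\on_\alpha$. The functional $\int_M|d\phi|^2+\langle\psi,\Ds\psi\rangle$ has the Euler-Lagrange equations
\begin{equation}\label{EL}
\tau(\phi)=\cR,\qquad \Ds\psi=0,\qquad\text{where}\quad 2\langle\cR,\xi\rangle=\langle\psi,\gamma_\alpha R^N(\xi,\phi_\alpha)\psi\rangle
\end{equation}
and $\phi_\alpha=d\phi(e_\alpha)$. Its stress-energy tensor is $T=S+\Theta$, with
\[
S_{\alpha\beta}=2\langle\phi_\alpha,\phi_\beta\rangle-|d\phi|^2\delta_{\alpha\beta},\qquad
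\Theta_{\alpha\beta}=\langle\psi,\gamma_\alpha\on_\beta\psi\rangle .
\]

\begin{definition}
Let $\phi\in H^1(M,N)$, and let $\psi\in L^4\cap W^{1,4/3}$ be a section of $\Sigma\otimes\phi^*TN\subset\Sigma\otimes\R^K$. The pair $(\phi,\psi)$ is a \emph{stationary Dirac-harmonic map} if \eqref{EL} holds in distributions and $\int T_{\alpha\beta}\nabla_\alpha Y_\beta=0$ for all smooth vector fields $Y$. Its \emph{singular set} is the complement of the largest open set on which it is smooth.
\end{definition}

This is the class studied by Wang-Xu \cite{WX}; see their Lemma 4.2. For $\psi=0$, the singular set is $H^{n-2}$-null by Evans \cite{Ev} (spheres) and Bethuel \cite{Be}. In general the spinor adds a term without a sign to the monotonicity formula. Wang-Xu proved an $\epsilon$-regularity theorem that assumes smallness at all points and all scales \cite[Theorem 1.4]{WX}; see also Sharp-Zhu \cite{SZ}. They deduced partial regularity when $\nabla\psi\in L^p$ with $p>\frac{2n}3$ \cite[Theorem 1.8]{WX}. The same exponent appears in the extensions by Jost-Liu-Zhu \cite{JLZ} and Jost-Wu-Zhu \cite{JWZ}. The boundary theory of Jost-Zhu \cite{JZ} assumes $\psi\in L^q$ with $q>2n$, together with a monotonicity inequality.

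These exponents come from scaling: the system is invariant under $(\phi,\psi)\mapsto(\phi(sx),s^{1/2}\psi(sx))$, which preserves $\|\nabla\psi\|_{2n/3}$ and $\|\psi\|_{2n}$. We go below the scaling exponent. Put
\[
q_n=2n-2+\frac{2(n-3)}{n(2n-5)},\qquad\text{so that}\quad q_3=4,\quad q_4=6+\tfrac16,\quad q_n<2n-2+\tfrac1n .
\]
Our first theorem needs smallness on a single ball only.

\begin{theorem}\label{T1}
Let $q>q_n$. There are $\epsilon_0,r_0>0$, depending on $M$, $N$ and $q$, with the following property. If $(\phi,\psi)$ is a stationary Dirac-harmonic map, $r\le r_0$, and
\[
r^{2-n}\int_{B_r(x)}|d\phi|^2+r^{\frac q2-n}\int_{B_r(x)}|\psi|^q\le\epsilon_0,
\]
then $(\phi,\psi)$ is smooth in $B_{r/2}(x)$.
\end{theorem}

\begin{theorem}\label{T2}
If $(\phi,\psi)$ is a stationary Dirac-harmonic map and $\psi\in L^q(M)$ for some $q>q_n$, then its singular set is $H^{n-2}$-null.
\end{theorem}

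By the Sobolev embedding it suffices that $\nabla\psi\in L^p$ with $p>\frac{nq_n}{n+q_n}$, a number smaller than $\frac{2n}3$. So Theorem \ref{T2} contains the theorem of Wang-Xu. One would like to drop the extra hypothesis altogether. For $n\ge4$ this is impossible.

\begin{theorem}\label{T3}
Let $n\ge4$, and let $\mathcal S$ be a nonempty, closed, nowhere dense subset of the flat torus $\mathbb T^{n-1}$. There are a closed manifold $N$ with a smooth metric and a stationary Dirac-harmonic map $(\phi,\psi)$ from $\mathbb T^n=\mathbb T^{n-1}\times\mathbb T^1$ to $N$ such that
\[
\nabla\phi\in L^{q/2},\qquad\psi\in L^q,\qquad\nabla\psi\in L^{q/3}\qquad\text{for all }4\le q<2n-2,
\]
the singular set is exactly $\mathcal S\times\mathbb T^1$, and $\phi$ is discontinuous at each of its points. In particular the singular set can fill any proportion less than one of the volume of $\mathbb T^n$.
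\end{theorem}

\begin{remark}
For $n\ge4$, Theorems \ref{T1} and \ref{T2} are thus false when $4\le q<2n-2$. We do not decide the range $2n-2\le q\le q_n$. For $n=3$ this range is the single value $q=4$, which is part of the definition. The target in Theorem \ref{T3} is constructed together with the solution, so nothing is claimed there about a prescribed target such as a round sphere.
\end{remark}

The proofs rest on the following points.\\
(1) We measure the distance from $(\phi,\psi)$ to the set of smooth solutions and prove that it decays like a high power of the radius. This makes up for the growth of the rescaled $L^q$ norm of $\psi$.\\
(2) We apply a Pohozaev identity to the difference of the two solutions, as in uniqueness proofs of Knops-Stuart type \cite{KS}. The stress of the spinor then enters mainly through a flux across hyperplanes that we may choose. On a hyperplane the scale invariant exponent is $2(n-1)$.\\
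(3) Near these hyperplanes the Morrey bound for $\nabla\phi$ is known only off an exceptional set. We show that the Hardy-BMO estimate of \cite{Be,RS,WX} can be iterated in the presence of such a set.\\
(4) For Theorem \ref{T3} we build a smooth solution concentrated near a line, by prescribing the spinor and solving for a connection, as Loss-Yau \cite{LY} did for zero modes. We insert infinitely many thin copies and absorb the errors in the target metric. Passing to a graph and correcting the target metric is also the device by which Jiang-Li-Yu \cite{JLY} obtain singular stationary harmonic maps. Their singular sets are necessarily $H^{n-2}$-null.

In \S2 we write the equations in a form suited to comparison. Point (3) is treated in \S3. Theorems \ref{T1} and \ref{T2} are proved in \S4, and Theorem \ref{T3} in \S5, which does not depend on \S3 or \S4.

\section{The equations in an ambient frame}

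This section records the divergence of $T$ for pairs that need not be solutions, and removes the constraint $\phi\in N$ from the equations.

\begin{lemma}\label{noether}
For a smooth pair $(\phi,\psi)$ into any Riemannian manifold and a compactly supported Lipschitz field $Y$,
\begin{equation}\label{N}
\int T_{\alpha\beta}\nabla_\alpha Y_\beta=-2\int\langle\tau(\phi)-\cR,d\phi(Y)\rangle+\int\langle\Ds\psi,\,2\on_Y\psi+(\dv Y)\psi\rangle .
\end{equation}
Moreover $\tr T=(2-n)|d\phi|^2+\langle\psi,\Ds\psi\rangle$.
\end{lemma}

\begin{proof}
We have $\nabla_\alpha S_{\alpha\beta}=2\langle\tau(\phi),\phi_\beta\rangle$. Commuting derivatives gives
\[
\nabla_\alpha\Theta_{\alpha\beta}=-\langle\Ds\psi,\on_\beta\psi\rangle+\langle\psi,\on_\beta\Ds\psi\rangle-2\langle\cR,\phi_\beta\rangle .
\]
The curvature of $\Sigma$ drops out, since it contributes a multiple of $\langle\psi,\mathrm{Ric}(e_\beta)\cdot\psi\rangle=0$. Now integrate by parts. The trace formula is immediate.
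\end{proof}

Let $\iota$ be the reflection of a tubular neighborhood of $N$ across $N$. Choose a metric $\tilde h$ on $\R^K$ that is Euclidean outside a compact set and, near $N$, is the average of the Euclidean metric and its pull-back by $\iota$. Then $\tilde h$ is Euclidean at the points of $N$, and $N$ is totally geodesic, being the fixed set of an isometry. So a stationary Dirac-harmonic map into $N$ is also one into $(\R^K,\tilde h)$; compare \cite[Proposition 2.1]{WX}. We express spinors in the orthonormal frame $\tilde h^{-1/2}\partial_i$, which is the standard frame along $N$. For $u=(\phi,\psi)$ the equations become
\begin{equation}\label{sys}
\begin{aligned}
\Delta\phi&=\cN(u):=a(\phi)[\nabla\phi,\nabla\phi]+b(\phi)[\nabla\phi,\psi,\psi],\\
\ds\psi&=\cM(u):=c(\phi)[\nabla\phi,\psi].
\end{aligned}
\end{equation}
The brackets are real multilinear. The coefficients are smooth, have compact support in $\phi$, and depend on $x$ through $g$. For any smooth pair, $\tau-\cR=\Delta\phi-\cN$ and $\Ds\psi=\ds\psi-\cM$. Also $\Theta_{\alpha\beta}-\langle\psi,\gamma_\alpha\nabla_\beta\psi\rangle$ has the same form as the term $b$.

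In \S3 and \S4 we work on Euclidean balls carrying a metric $g$ close to the Euclidean metric $g_0$. There $\Delta$ and $\ds$ satisfy the usual interior estimates. They also have right inverses with the usual $L^p$ and H\"older bounds, obtained from the flat ones by a Neumann series. We denote by $\Gamma$ the fundamental solution of the flat Laplacian $\Delta_0$, and put
\[
E(x,s)=s^{2-n}\int_{B_s(x)}|\nabla\phi|^2,\qquad \omega(x,s)=s^{1-n}\int_{B_s(x)}|\nabla\phi| .
\]

\section{Energy decay for almost stationary maps}

Here we forget the spinor and keep only a bound for its effect on $\phi$. Given $G\ge0$ in $L^1$, call $\phi\in H^1(B,N)$ \emph{$G$-stationary} if
\[
|\tau(\phi)|\le G,\qquad\Big|\int S_{\alpha\beta}\nabla_\alpha Y_\beta\Big|\le\int G|\nabla Y|
\]
for all compactly supported Lipschitz $Y$. Then $\phi(x+s\,\cdot)$ is $G_{x,s}$-stationary, where $G_{x,s}=s^2G(x+s\,\cdot)$. The map part of a stationary Dirac-harmonic map is $G$-stationary with
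\begin{equation}\label{G}
G=C(|\psi||\nabla\psi|+|\psi|^2|\nabla\phi|).
\end{equation}

\begin{lemma}\label{mono}
If $\phi$ is $G$-stationary on $B_r(x)$ and $s\le r\le1$, then
\[
E(x,s)\le CE(x,r)+C\int_{B_r(x)}\max(|y-x|,s)^{2-n}G(y)\,dy .
\]
\end{lemma}

\begin{proof}
It suffices to prove this for the analogous quantity $\tilde E(s)$ on geodesic balls. Let $\varrho$ be the distance from $x$, and take $Y=(\max(\varrho,s)^{2-n}-r^{2-n})_+\varrho\nabla\varrho$. Discarding the term with $|\partial_\varrho\phi|^2$, which has a favorable sign, we get
\[
\tilde E(s)-\tilde E(r)\le C\int_{\{\varrho<r\}}\max(\varrho,s)^{2-n}\big(G+\|g-g_0\|_{C^2}\,\varrho^2|d\phi|^2\big).
\]
The last term is at most $\frac12\sup_{[s,r]}\tilde E$. It is absorbed after taking a supremum over radii in $[s,r]$.
\end{proof}

\begin{proposition}\label{logdecay}
Let $p>1$. There are $\epsilon_1>0$ and $C$ such that, if $\phi$ is $G$-stationary on $B_4$ and
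\[
\int_{B_4}|\nabla\phi|^2\le\epsilon_1,\qquad\int_{B_4}G^p+\|g-g_0\|_{C^2}\le\eta\le\epsilon_1,
\]
then $E(0,s)\le C|\log s|^{-4}+C\eta s^{2-n}$ for all $s\le\frac14$.
\end{proposition}

\begin{proof}
Let $\mu=|\nabla\phi|^2dx$. In the first two steps we assume the hypotheses with a small $\epsilon$ in place of $\epsilon_1$.

\step{1} \emph{The exceptional set.} Let $U$ be the set of $x\in B_3$ such that $\int_{B_r(x)}G^p>\epsilon r^{n-2}$ for some $r\le1$. Let $r_x$ be the supremum of these $r$, with $r_x=0$ off $U$. For $r>r_x$, H\"older's inequality gives $r^{2-n}\int_{B_r(x)}G\le C\epsilon^{1/p}r^{2-2/p}$. By Lemma \ref{mono},
\begin{equation}\label{offU}
E(x,s)\le C\epsilon^{1/p}\qquad\text{for }r_x<s\le1 .
\end{equation}
Vitali's lemma, applied to the balls $B_{r_x}(x)$, gives $\mu(U)\le C\sum r_i^{n-2}\le C\eta/\epsilon$. Also, by \eqref{offU},
\begin{equation}\label{frost}
\mu(B_r(y)\cap B_3\setminus U)\le Cr^{n-2}\qquad\text{for every ball }B_r(y).
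\end{equation}

\step{2} \emph{There are $\epsilon_2$, $\theta$ and $C_1$ such that, with $s_k=(\theta/4)^k$ and $k\ge1$,}
\begin{equation}\label{finite}
\epsilon=\epsilon_2\ \text{ and }\ \eta\le C_1^{-k^2}\quad\Longrightarrow\quad\omega(0,s_k/2)\le C2^{-k}.
\end{equation}
We begin with a one-step estimate. Suppose that $E(x,2s)\le1$, and that a measurable set $V$ satisfies $\int_{B_r(y)\cap B_{2s}(x)\setminus V}|\nabla\phi|\le ar^{n-1}$ for all balls $B_r(y)$. Put $b^2=s^{2-n}\mu(V\cap B_{2s}(x))$. We claim that for $\theta\le\frac12$,
\begin{equation}\label{onestep}
\omega(x,\theta s)\le C\big(\theta+\theta^{1-n}E(x,2s)^{1/2}\big)a+C\theta^{1-n}\Big(b+s^{2-n}\int_{B_s(x)}G+\eta\Big).
\end{equation}
Scale to $x=0$, $s=1$. Note that $\omega(0,2)\le C(a+b)$. Write $\phi=\phi_1+\phi_2$ with $\phi_2=\Gamma*\dv(1_{V\cap B_2}\nabla\phi)$, so that $\|\nabla\phi_2\|_2\le Cb$. On $B_2$, the function $\phi_1$ is the sum of $\Gamma*\dv(1_{B_2\setminus V}\nabla\phi)$ and a harmonic function. The first summand has BMO seminorm at most $Ca$: on a ball $B_r(y)$, the sources in $B_{2r}(y)$ contribute at most $Ca$ to the mean of the absolute value, and the others contribute at most $Ca/r$ to the gradient. The harmonic summand has gradient at most $C(a+b)$ on $B_{3/2}$. So on $B_1$, $\phi_1$ agrees with a function whose BMO seminorm on $\R^n$ is at most $C(a+b)$.

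As in \cite{RS}, we can write
\[
-\Delta_0\phi=\Omega\cdot\nabla\phi+f+\dv W,\qquad|\Omega|\le C|\nabla\phi|,\quad|f|\le CG,\quad|W|\le C\eta|\nabla\phi|,
\]
with $\Omega$ antisymmetric. Indeed, up to a factor from $g$, $\Omega$ is the commutator of the projection onto $T_\phi N$ with its derivative. Following \cite{He,Sc}, let $P\in H^1(B_1,SO(K))$ minimize $\int|\nabla P-P\Omega|^2$, and put $\Xi=(\nabla P-P\Omega)P^{-1}$. Then $\|\Xi\|_2+\|\nabla P\|_2\le CE(0,1)^{1/2}$. The variations $e^{t\xi}P$ show that $\Xi$, extended by zero, is divergence free on $\R^n$. The field $X=P\nabla\phi$ satisfies
\[
\dv X=\Xi\cdot P\nabla\phi-P(f+\dv W).
\]
By \cite{CLMS,FS}, for a compactly supported divergence free field $Z\in L^2$ and bounded $k$,
\[
\Big|\int(Z\cdot\nabla\phi_1)\,k\Big|\le C\|Z\|_2\|\nabla k\|_2[\phi_1]_{\rm BMO}.
\]
Test $\dv X$ and $\operatorname{curl}X$ with $v\in W_0^{1,2n}(B_1)$. For the terms with $\phi_1$, use this inequality with $Z=\Xi$, $k=Pv$ and with $Z=\partial_\beta v\,e_\alpha-\partial_\alpha v\,e_\beta$, $k=P$, where $P$ is extended to $\R^n$. For all other terms use H\"older's inequality. We find that $\dv X$ and $\operatorname{curl}X$ are bounded in $W^{-1,2n/(2n-1)}(B_1)$ by
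\[
C\Big(E(0,1)^{1/2}a+b+\int_{B_1}G+\eta\Big).
\]
By the Calder\'on-Zygmund inequality, $X$ is within this distance in $L^1(B_1)$ of a field with harmonic components. The mean value inequality now gives \eqref{onestep}.

Next we construct sets $U=V_0\subset V_1\subset\dots\subset V_k$ such that
\begin{equation}\label{ind}
\omega(x,s)\le2^{-j}\qquad\text{for }x\in B_{2+2^{-j}}\setminus V_j,\quad s\le s_j .
\end{equation}
For $j=0$ this is \eqref{offU}. Let $V_{j+1}$ be the union of $V_j$ and the set of $x\in B_3$ such that, for some $r\le1$,
\[
\mu(V_j\cap B_r(x))+\int_{B_r(x)}G>c\,4^{-j}r^{n-2}.
\]
For $x\in B_{2+2^{-j-1}}\setminus V_{j+1}$ and $s\le s_j/4$, \eqref{onestep} applies with $V=V_j$ and $a=C2^{-j}$. Choose first $\theta$, then $\epsilon_2$ and $c$, small, and $C_1$ large. Then \eqref{ind} follows for $j+1$. By Vitali's lemma and \eqref{frost}, $\mu(V_{j+1})\le C4^j(\mu(V_j)+\eta^{1/p})$. Hence $\mu(V_k)\le C^{k^2}\eta^{1/p}$. Finally
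\[
\omega(0,s_k/2)\le C2^{-k}+Cs_k^{1-n/2}\mu(V_k)^{1/2},
\]
which gives \eqref{finite} after enlarging $C_1$.

\step{3} \emph{Oscillation off $U$.} Now take $\epsilon=\epsilon_1$, much smaller than $\epsilon_2$, and let $x\in B_1\setminus U$. Make $g(x)$ Euclidean by a linear change of coordinates. By \eqref{offU} and the definition of $U$, the map $\phi(x+r\,\cdot)$ with $r\le\frac18$ satisfies the hypotheses with $\epsilon_2$ and with $\eta=C\epsilon_1r^{\min(1,2p-2)}$. For small $s$ take $k=\lceil5\log_2|\log s|\rceil$ and $r=2s/s_k\le s^{1/2}$. Then \eqref{finite} applies, and it gives $\omega(x,s)\le C|\log s|^{-5}$. By Poincar\'e's inequality, summed over dyadic radii,
\[
|\phi(x)-\phi(y)|\le a:=C|\log s|^{-4}\qquad\text{for a.e. }x,y\in B_{2s}\setminus U .
\]

\step{4} If $B_{2s}\setminus U$ is null, the assertion follows from $\mu(U)\le C\eta$. Otherwise fix a Lebesgue point $y$ in this set for which the last inequality holds for a.e. $x$. Since $y\notin U$, we have $\int_{B_{2s}}(|\nabla\phi|^2+G)\le Cs^{n-2}$. Truncate each component of $\phi-\phi(y)$ at height $2a$, multiply by a cutoff between $B_s$ and $B_{2s}$, and use the result to test the equation for $\phi$. This gives $\mu(B_s\setminus U)\le Cas^{n-2}$. Adding $\mu(U)\le C\eta$ completes the proof.
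\end{proof}

\section{The excess decay estimate and regularity theorems}

In this section we prove Theorems \ref{T1} and \ref{T2}. By H\"older's inequality we may assume $q_n<q<2n$. Fix $m>2$ with
\begin{equation}\label{m}
(n-3)(2n-q)<m(q-2n+2),\qquad(2n-q)(m+n-2)<2q(n-2).
\end{equation}
To see that $m$ exists, write $q=2n-2+2\delta$. The second inequality says $m<m_1$, where $m_1=(n-2)\frac{2n-3+3\delta}{1-\delta}>3$. The first holds for $m$ near $m_1$ if $\delta n(2n-5)+\delta^2(2n-3)>n-3$, and this follows from $q>q_n$.

For a small parameter $R>0$, which will be the radius before rescaling, put
\[
\cE=R^m,\qquad F=R^{\frac12-\frac nq},\qquad\kappa=\frac{2n-q}{q(n-2)},\qquad\Lambda=\cE^{-\kappa}F^2=R^{-\kappa(m+n-2)} .
\]
Then $1\le F\le R^{-1/4}$, $0<\kappa<\frac12$, $\Lambda\ge1$, and $R^2\Lambda\to0$ by \eqref{m}. The symbol $o(\cdot)$ refers to $R\to0$ and is uniform in all data. The letter $\nu$ denotes a positive exponent that may decrease from line to line.

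Let $g$ be a metric on $B_1$ with $\|g-g_0\|_{C^5}\le R^2$, and trivialize $\Sigma$ by radial parallel transport. Let $u=(\phi,\psi)$ be a stationary Dirac-harmonic map into $N$, and let $u_0=(\phi_0,\psi_0)$ be a smooth solution of \eqref{sys}, not necessarily with values in $N$. Write
\[
v=u-u_0=(w,\chi),\qquad\e=|\nabla w|^2+|w|^2+|\chi|^2 .
\]
We say that $(u,u_0)$ is \emph{admissible} on a ball $B$ if, on $B$,
\begin{equation}\label{adm}
\|\psi\|_q\le F,\qquad\|\nabla\phi_0\|_{C^{1,1/2}}\le R,\qquad\|\psi_0\|_{C^{1,1/2}}\le R^{1/2},\qquad\int\e\le\cE .
\end{equation}
In the lemmas below these bounds need only hold up to a fixed constant. Put $\lambda=1/(10\sqrt n)$ and $X=C^{2,1/2}\times C^{1,1/2}$.

\begin{proposition}\label{decay}
If $(u,u_0)$ is admissible on $B_1$ and $R$ is small, there is a smooth solution $u_1$ of \eqref{sys} on $B_{1/2}$ with $\|u_1-u_0\|_X\le C\cE^{1/2}$ such that the function $\e$ formed with $u_1$ satisfies $\int_{B_\lambda}\e=o(\cE)$.
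\end{proposition}

The proof takes four lemmas. Expanding \eqref{sys} at $u_0$ gives
\begin{equation}\label{lin}
\Delta w=\ell+\cN_2,\qquad\ds\chi=\ell'+\cM_2,
\end{equation}
where $\ell=D\cN(u_0)v$ and $\ell'=D\cM(u_0)v$. By \eqref{adm}, $w$ is bounded, and
\begin{gather}
|\ell|\le CR\,\e^{1/2},\qquad|\cN_2|\le C(\e+|\chi|^2|\nabla w|),\qquad|\cM_2|\le C\e,\label{rem}\\
\big|\ds\chi-c(\phi)[\nabla w,\chi]\big|\le CR^{1/2}\e^{1/2}.\label{dchi}
\end{gather}
The term $|\chi|^2|\nabla w|$ may be too large in $L^1$. The first lemma cuts out a set of small capacity and uses the divergence form of the equation there.

\begin{lemma}\label{cut}
On $B_2$ let $w\in H^1$, $\ell\in L^2$, $\sigma\in W^{1,4/3}$, and suppose that $f=\Delta w-\ell\in L^1$ satisfies $|f|\le C|\sigma|^2|\nabla w|+H$. Then for Lipschitz $\xi$ supported in $\overline B_1$,
\[
\Big|\int f\xi\Big|\le C\|\xi\|_{\rm Lip}\Big((\|\nabla w\|_2+\|\ell\|_2)\,\|\sigma\|_{W^{1,4/3}}^{2/3}+\|H\|_1\Big).
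\]
The same holds for any two concentric balls, with $C$ depending on the radii.
\end{lemma}

\begin{proof}
Let $D=\|\sigma\|_{W^{1,4/3}}$. If $D\ge1$, integrate by parts. Suppose $D<1$, and let $k=(|\nabla\sigma|+|\sigma|)1_{B_2}$. Let $W$ be the set of $x\in B_1$ with $\int_{B_r(x)}k^{4/3}>r^{n-2}$ for some $r$. It is covered by balls with $\sum r_i^{n-2}\le CD^{4/3}$. So there is a function $0\le\eta\le1$, equal to $1$ on $W$, with $\|\eta\|_{H^1}\le CD^{2/3}$.

For $x\in B_1\setminus W$ we have $\int_{B_r(x)}k\le Cr^{n-3/2}$ for all $r$. Hedberg's splitting \cite{Hed} gives, with $Mk$ the maximal function,
\[
|\sigma(x)|\le C\int\frac{k(y)\,dy}{|x-y|^{n-1}}\le C\inf_r\big(rMk(x)+r^{-1/2}\big)\le C\,Mk(x)^{1/3}.
\]
Hence $\int_{B_1\setminus W}|\sigma|^4\le CD^{4/3}$. Estimate $\int f\xi\eta$ by integrating by parts, and $\int f\xi(1-\eta)$ by the pointwise bound for $f$.
\end{proof}

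\begin{lemma}\label{basic}
Let $(u,u_0)$ be admissible on $B$, and let $\frac1t=\frac12+\frac1q$. On any smaller concentric ball:
\begin{itemize}
\item[(a)] $\|\chi\|_{W^{1,t}}\le C\cE^{1/2}F$;
\item[(b)] $\chi=\chi_1+\chi_2$, with $\|\chi_1\|_2=o(\cE^{1/2})$ and $\|\ds\chi_2\|_2\le CR^{1/2}\cE^{1/2}$;
\item[(c)] $\int(|\chi||\nabla\chi|+|\chi|^2|\nabla w|)\le C\Lambda\cE$;
\item[(d)] $|\int\cN_2\,\xi|\le C\Lambda^{1/3}\cE\,\|\xi\|_{\rm Lip}$ for $\xi$ supported in the closed ball.
\end{itemize}
\end{lemma}

\begin{proof}
We shrink the ball as needed. Part (a) follows from \eqref{dchi} and $\|\chi\|_q\le CF$. By the Sobolev embedding and interpolation with $L^q$,
\[
\|\chi\|_s\le C\cE^{\theta/2}F\qquad\text{if }\ \tfrac1s=\tfrac1q+\theta\big(\tfrac12-\tfrac1n\big),\quad0\le\theta\le1 .
\]
For $s=4$ we have $\theta=\frac12-\kappa$. For $s=n$ we have $\theta=\frac{2(q-n)}{q(n-2)}\in(\frac2q,1]$, while $F\le R^{-1/q}$. Therefore
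\[
\|\chi\|_4^2\le C\Lambda\cE^{1/2},\qquad\|\chi\|_n=o(1).
\]
Let $\chi_1$ be the right inverse of $\ds$ applied to $c(\phi)[\nabla w,\chi]$. Then
\[
\|\chi_1\|_2\le C\cE^{1/2}\|\chi\|_n,\qquad\|\nabla\chi_1\|_{4/3}\le C\cE^{1/2}\|\chi\|_4 .
\]
With \eqref{dchi} this gives (b), and then $\|\chi_2\|_{H^1}\le C\cE^{1/2}$. Part (c) follows by H\"older's inequality.

For (d) let $\sigma=(|\chi|-1)_+$, so that $|\cN_2|\le C(\e+\sigma^2|\nabla w|)$. The set $\{|\chi|>1\}$ has measure at most $C\cE$. Hence
\[
\|\sigma\|_{W^{1,4/3}}\le\|\nabla\chi_1\|_{4/3}+C\cE^{1/4}(\|\nabla\chi_2\|_2+\|\chi\|_2)\le C\Lambda^{1/2}\cE^{3/4}.
\]
Now apply Lemma \ref{cut}.
\end{proof}

\begin{lemma}\label{approx}
If $(u,u_0)$ is admissible on $B_1$, there is a smooth solution $u_1$ of \eqref{sys} on $B_{1/2}$ with $\|u_1-u_0\|_X\le C\cE^{1/2}$ and $\|u-u_1\|_{L^2(B_{1/2})}=o(\cE^{1/2})$.
\end{lemma}

\begin{proof}
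Write $w=w_1+w_h$ on $B_{3/4}$, with $w_h$ harmonic and $w_1\in H^1_0$. Then $\|w_1\|_{H^1}\le C\cE^{1/2}$. Solutions of the Dirichlet problem with bounded right side are Lipschitz. So duality and Lemma \ref{basic}(d) give
\[
\|w_1\|_1\le C(\Lambda^{1/3}\cE+R\cE^{1/2})=o(\cE^{1/2}).
\]
By interpolation, $\|w_1\|_2=o(\cE^{1/2})$. By Lemma \ref{basic}(b) there is $\chi_h$ with $\ds\chi_h=0$ and $\|\chi-\chi_h\|_2=o(\cE^{1/2})$. The pair $v_h=(w_h,\chi_h)$ has norm at most $C\cE^{1/2}$ in $X(B_{1/2})$.

Let $\mathcal K$ be a right inverse of $(\Delta,\ds)$ on $B_{1/2}$, and let $\mathcal F=(\cN,\cM)$. On the ball of radius $C\cE^{1/2}$ about $u_0$ in $X$, the map $\mathcal F:X\to C^{0,1/2}$ has Lipschitz constant at most $CR^{1/2}$. By the contraction principle,
\[
z=\mathcal K\big(\mathcal F(u_0+v_h+z)-\mathcal F(u_0)\big)
\]
has a solution with $\|z\|_X\le CR^{1/2}\cE^{1/2}$. Take $u_1=u_0+v_h+z$.
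\end{proof}

Since $m>2$, the pair $(u,u_1)$ is admissible on $B_{1/2}$ up to a constant. So Proposition \ref{decay} follows from the next lemma, applied with $u_1$ in place of $u_0$.

\begin{lemma}\label{strong}
If $(u,u_0)$ is admissible on $B_{1/2}$ and $\|v\|_2=o(\cE^{1/2})$, then $\int_{B_\lambda}|\nabla w|^2=o(\cE)$.
\end{lemma}

\begin{proof}
Put $d=n-1$ and $Q_r=(-r,r)^n$, and note that $Q_{4\lambda}\Subset B_{1/2}$. For a fixed $i$, let $\|\cdot\|_{a,b}$ be the $L^a$ norm in $x_i$ of the $L^b$ norm in the other variables.

\step{1} \emph{Mixed norms of $\chi$.} Lemma \ref{basic}(a) and the Sobolev embedding on slices bound $\|\chi\|_{t,s}$ by $C\cE^{1/2}F$ on $Q_{4\lambda}$, where $\frac1s=\frac1t-\frac1d$. Interpolating with $L^q$ gives
\[
\|\chi\|_{\tilde a,\tilde b}\le C\cE^{\theta/2}F,\qquad\frac1{\tilde a}=\frac1q+\frac\theta2,\qquad\frac1{\tilde b}=\frac1q+\theta\,\frac{n-3}{2d}.
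\]
Take $\theta$ slightly larger than $\frac{2n-q}{qm}$. Then $\theta<\frac14$, so $\tilde a>2$. The first inequality in \eqref{m} gives $\tilde b\ge2d$. Thus
\begin{equation}\label{2d}
\|\chi\|_{\tilde a,2d}\le CR^\nu .
\end{equation}
Define $a,b\in(1,t]$ by $\frac1a=\frac12+\frac1{\tilde a}$ and $\frac1b=\frac12+\frac1{2d}$. The flat Dirac operator $\ds_0$ satisfies
\[
|\ds_0\chi|\le C(|\nabla w||\chi|+R^{1/2}\e^{1/2}+R^2|\nabla\chi|).
\]
Calder\'on-Zygmund convolution operators are bounded on mixed norm spaces with exponents in $(1,\infty)$ \cite{BCP}. After a cutoff we obtain, on $Q_{3\lambda}$,
\begin{equation}\label{ab}
\|\nabla\chi\|_{a,b}+\|\chi\|_{a,b}\le C(R^\nu+R^{1/2}+R^2F)\cE^{1/2}+C\|\chi\|_2=o(\cE^{1/2}).
\end{equation}

\step{2} \emph{Good slices.} Let $P_y=Q_{3\lambda}\cap\{x_i=y\}$. By Chebyshev's inequality and the one-dimensional maximal theorem, there is a set $I_i\subset(-2\lambda,2\lambda)$, with complement of measure at most $\lambda/2$, such that for $y\in I_i$ we have $\|\chi\|_{W^{1,b}(P_y)}=o(\cE^{1/2})$ and, for all $s\le\lambda$,
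\begin{equation}\label{good}
\frac1s\int_{y-s}^{y+s}\Big[\int_{P_z}\Big(\frac{\e}{\cE}+\frac{|\psi|^q}{F^q}+\frac{|\nabla\chi|^t}{(\cE^{1/2}F)^t}\Big)+R^{-2\nu}\|\chi\|^2_{L^{2d}(P_z)}\Big]dz\le C .
\end{equation}
Let $\cG$ be the set of $x\in Q_{2\lambda}$ with $x_i\in I_i$ for some $i$. In dimension $d$ we have $W^{1,b}\subset L^{b'}$, and $\frac1{b'}+\frac1{2d}+\frac12=1$. So H\"older's inequality on each good slice gives
\begin{equation}\label{flux1}
\int_\cG\big(|\chi||\nabla\chi|+|\chi|^2|\nabla w|\big)=o(\cE).
\end{equation}

\step{3} \emph{Smallness at all scales on $\cG$.} For a spinor write $\psi_{x,s}=s^{1/2}\psi(x+s\,\cdot)$. Put
\[
\cE(x,s)=s^{2-n}\int_{B_s(x)}\e,\qquad F(x,s)=\|\psi_{x,s}\|_{L^q(B_1)},\qquad D(x,s)=\|\chi_{x,s}\|_{W^{1,4/3}(B_1)} .
\]
We claim that, summing over $s=2^{-j}\lambda$, $j\ge0$,
\begin{equation}\label{dini}
\sum_s\epsilon_s=o(1),\qquad\text{where }\ \epsilon_s=\sup_{x\in\cG}\big(\cE(x,s)^{1/2}+D(x,s)^{2/3}\big).
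\end{equation}
Let $\sigma=\frac12-\frac dq>0$. For $x\in\cG$, \eqref{good} gives
\[
\cE(x,s)\le C\cE s^{3-n},\qquad F(x,s)\le CFs^\sigma,\qquad D(x,s)\le C(\cE s^{3-n})^{1/2}Fs^\sigma+CR^\nu .
\]
The first inequality in \eqref{m} says that $(n-3)(\frac nq-\frac12)<m\sigma$. So we can choose a positive power $s_0$ of $R$ with $\cE s_0^{3-n}\le R^\nu$ and $Fs_0^\sigma\le R^\nu$. Our bound for $D$ is a power of $s$ plus $CR^\nu$, and it is at most $CR^\nu$ at both $s=s_0$ and $s=1$. Hence the scales $s\ge s_0/C$ contribute at most $CR^\nu|\log R|$ to \eqref{dini}.

For $s\le s_0$ we have $F(x,s)\le CR^\nu(s/s_0)^\sigma$. Let $G$ be as in \eqref{G}, and let $\frac1p=\frac12+\frac2q<1$. The interior estimate for the Dirac equation gives
\begin{align*}
\|\psi_{x,s/2}\|_{W^{1,t}(B_1)}&\le C(1+E(x,s)^{1/2})F(x,s),\\
\|G_{x,s/2}\|_{L^p(B_1)}&\le C(1+E(x,s)^{1/2})F(x,s)^2 .
\end{align*}
We know that $E(x,s_0)\le CR^\nu$. Lemma \ref{mono} and downward induction over dyadic $s$ now show that $E(x,s)\le CR^\nu$ for all $s\le s_0$.

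After making $g(x)$ Euclidean, we may therefore apply Proposition \ref{logdecay} on $B_{4r}(x)$, for $r\le s_0/C$, with $\eta=CR^\nu(r/s_0)^\nu$. It yields
\[
E(x,s)\le C|\log(s/r)|^{-4}+C(r/s_0)^\nu(r/s)^{n-2}\qquad(s\le r/4).
\]
Choose $r$ by $s/r=(s/s_0)^{\nu'}$, with $\nu'$ much smaller than $\nu$. Then
\[
E(x,s)\le C\min\big(R^\nu,|\log(s/s_0)|^{-4}\big)\qquad\text{for }s\le s_0/C .
\]
At these scales $\cE(x,s)\le C(E(x,s)+s^2+sF(x,s)^2)$ and $D(x,s)\le C(F(x,2s)+s^{1/2})$. Since $\sum_j\min(R^{\nu/2},j^{-2})\to0$, the claim \eqref{dini} follows.

\step{4} \emph{The gradient of $w$ on $\cG$.} Let $\rho$ be a cutoff between $Q_{2\lambda}$ and $Q_{3\lambda}$, and put $f=\rho\sqrt{\det g}\,\cN_2$. By \eqref{lin}, \eqref{rem} and $\|w\|_2=o(\cE^{1/2})$, the distribution $\Delta_0(\rho w)-f$ is $o(\cE^{1/2})$ in $H^{-1}$. So $\nabla(\rho w)-\nabla\Gamma*f$ is $o(\cE^{1/2})$ in $L^2$.

Split $\nabla\Gamma=K_\infty+\sum_sK_s$, over $s=2^{-j}\lambda$, $j\ge0$. Here $K_\infty$ is smooth, $K_s$ is supported in $B_{s/2}$, and $|K_s|+s|\nabla K_s|\le Cs^{1-n}$. By Lemma \ref{basic}(d), $K_\infty*f=o(\cE^{1/2})$ uniformly on $Q_{2\lambda}$. For $x\in\cG$, Lemma \ref{cut}, rescaled to $B_s(x)$ and used with $\chi_{x,s}$, gives
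\[
|K_s*f(x)|\le\frac Cs\,\cE(x,s)^{1/2}\big(\cE(x,s)^{1/2}+D(x,s)^{2/3}\big)\le C\epsilon_s\Big(s^{-n}\int_{B_s(x)}\e\Big)^{1/2}.
\]
By Fubini's theorem, $\|K_s*f\|_{L^2(\cG)}\le C\epsilon_s\cE^{1/2}$. Summing with \eqref{dini}, we conclude that
\begin{equation}\label{flux2}
\int_\cG\e=o(\cE).
\end{equation}

\step{5} \emph{The relative Pohozaev identity.} Choose Lipschitz functions $0\le\zeta_i\le1$, equal to $1$ on $[-\lambda,\lambda]$ and to $0$ outside $(-2\lambda,2\lambda)$, with $|\zeta_i'|\le C1_{I_i}$. Let $\zeta=\prod_i\zeta_i(x_i)$ and $Y=\zeta x$. Then $|\nabla\zeta|\le C1_\cG$ and
\[
\nabla_\alpha Y_\beta=\zeta\delta_{\alpha\beta}+O(R^2)+O(1_\cG).
\]
Write $T(u)=T(u_0)+DT(u_0)v+T_2$. From the form of $T$ in \S2,
\[
|T_2|\le C(\e+|\chi||\nabla\chi|+|\chi|^2|\nabla w|).
\]
The term $\langle\psi,\Ds\psi\rangle$ in $\tr T$ vanishes at both $u$ and $u_0$, and its linearization is $\langle\psi_0,\cM_2\rangle$. Hence
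\[
\tr T_2=(2-n)|dw|^2+O(R^{1/2}\e).
\]
Both $T(u)$ and $T(u_0)$ integrate to zero against $\nabla Y$; stationarity extends to Lipschitz fields because $T(u)\in L^1$. Now differentiate \eqref{N} at the solution $u_0$. The resulting linear identity holds for smooth directions, and so for $v\in H^1\times W^{1,4/3}$ by density. By \eqref{lin} it reads
\[
\int(DT(u_0)v)_{\alpha\beta}\nabla_\alpha Y_\beta=-2\int\langle\cN_2,d\phi_0(Y)\rangle_{\tilde h(\phi_0)}+\int\langle\cM_2,\,2\on_Y\psi_0+(\dv Y)\psi_0\rangle .
\]
Since $\|d\phi_0(Y)\|_{\rm Lip}\le CR$, Lemma \ref{basic}(d) and \eqref{rem} bound the right side by $C(R\Lambda^{1/3}+R^{1/2})\cE$. Using also Lemma \ref{basic}(c), we arrive at
\[
(n-2)\int\zeta|dw|^2\le C\int_\cG|T_2|+C\big(R^2\Lambda+R\Lambda^{1/3}+R^{1/2}\big)\cE .
\]
This is $o(\cE)$ by \eqref{flux1}, \eqref{flux2} and $R^2\Lambda\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
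Scale so that $r=1$, and fix $x_0\in B_{1/2}(x)$. For $R_j=\lambda^jR_0$, let $u^j$ be the rescaling of $u$ from $B_{R_j}(x_0)$ to $B_1$, in normal coordinates at $x_0$. If $r_0$ and $\epsilon_0$ are small, the metric and the $L^q$ norm of the spinor satisfy the required bounds with $R=R_j$ for every $j$.

We construct smooth solutions $u_0^j$ such that $(u^j,u_0^j)$ is admissible with $R=R_j$, and such that the second and third bounds in \eqref{adm} hold with an additional factor $c_j\le1$. For $j=0$ take the mean value of $\phi$ and the zero spinor, with $c_0=0$. This is admissible if $\epsilon_0$ is small in terms of $R_0$. Given $u_0^j$, let $u_0^{j+1}$ be the rescaling by $\lambda$ of the solution from Proposition \ref{decay}. For small $R_0$, the new value of $\int\e$ is at most $\lambda^{-n}o(R_j^m)\le R_{j+1}^m$. We can take $c_{j+1}=c_j+CR_j^{m/2-1}$, which stays below $1$ because $m>2$.

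Scaling back, \eqref{adm} shows that the mean of $|\nabla\phi|^2+|\psi|^2$ over $B_{R_j}(x_0)$ is bounded, uniformly in $j$ and $x_0$. So $\nabla\phi$ and $\psi$ are bounded on $B_{1/2}(x)$. Linear elliptic theory applied to \eqref{sys} then gives smoothness.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The function $k=|d\phi|^2+|\psi|^q$ is integrable. Hence $r^{2-n}\int_{B_r(x)}k\to0$ for $H^{n-2}$-a.e. $x$ \cite[\S2.4.3]{EG}. Since $\frac q2-n\ge2-n$, Theorem \ref{T1} applies at every such point.
\end{proof}

\section{Stationary Dirac-harmonic maps with large singular sets}

This section proves Theorem \ref{T3}. Let $n\ge4$ and $d=n-1$, and write $x=(x',x_n)$ and $r=|x'|$. The torus $\mathbb T^n=\R^n/2\pi\mathbb Z^n$ carries the trivial spin structure.

Regard the spinor module as a real Euclidean space $V$, of dimension $l$. The $\gamma_\alpha$ are skew, and $\tr(\gamma_\alpha\gamma_\beta)=-l\delta_{\alpha\beta}$. A product of one or three of them has trace zero, since it anticommutes with a fourth. Put $\hat\gamma=\gamma_\alpha\partial_\alpha r$. Then $\hat\gamma^2=-I$ and $\ds\hat\gamma=-\frac{d-1}rI$.

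Let $Z$ be a flat manifold, let $\mathbb E=V_0\oplus V_1\oplus V_2$ be the sum of three copies of $V$, and let $\cA$ be an $\mathfrak{so}(\mathbb E)$-valued $1$-form on $Z$. With $\mathbb S$ the unit sphere of $\mathbb E\oplus\R$, define
\[
N=Z\times\mathbb S,\qquad h=g_Z+|d\mathsf y-\cA\mathsf y|^2\quad(\mathsf y\in\mathbb S).
\]
The isometry induced by $-1$ on $\mathbb E$ fixes $Z\times\{(0,1)\}$, which we identify with $Z$. So $Z$ is totally geodesic. Its normal bundle is $\mathbb E$, with connection $d-\cA$.

We use maps $\phi$ into $Z$ and spinors with values in $V\otimes\mathbb E=\mathrm{Hom}(\mathbb E,V)$. For these, $\on_\alpha\psi=\partial_\alpha\psi+\psi A_\alpha$ with $A=\phi^*\cA$. The vector $\cR$ is even in $\psi$. It is therefore fixed by the isometry, and so is tangent to $Z$. By the Ricci equation,
\begin{equation}\label{force}
2\langle\cR,\xi\rangle=\tr\big(J_\alpha\,\mathcal F(\xi,\phi_\alpha)\big),\qquad J_\alpha=\psi^T\gamma_\alpha\psi,
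\end{equation}
where $\mathcal F(\xi,\xi')=d\cA(\xi,\xi')-[\cA(\xi),\cA(\xi')]$. A summand of $\mathbb E$ on which $\cA$ does not act, and on which $\psi$ is constant, contributes nothing to the equations.

The next lemma produces a connection for which a given pair is a solution.

\begin{lemma}\label{design}
Let $\mathcal C=\{r_1\le r\le r_2\}\subset\R^d\times\mathbb T^1$, with $r_1>0$. Suppose that near $\mathcal C$:
\begin{itemize}
\item[(i)] $\phi$ is an embedding into $Z$, $\Delta\phi$ is supported in $\mathcal C$, and $2\langle\Delta\phi,\phi_\beta\rangle=k(r)\partial_\beta r$;
\item[(ii)] $\psi=(b(r)I,\,c(r)\hat\gamma)$ on $V\oplus V$, where $\rho=b^2+c^2>0$ and
\begin{equation}\label{ode}
b'=ac,\qquad c'+\tfrac{d-1}r\,c=-ab,
\end{equation}
for a smooth function $a(r)$ supported in $[r_1,r_2]$.
\end{itemize}
Then there is a smooth $\mathfrak{so}(V\oplus V)$-valued form $\cA$, supported in the part over $\mathcal C$ of a tubular neighborhood of the image of $\phi$, for which $(\phi,\psi)$ solves \eqref{EL} near $\mathcal C$.
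\end{lemma}

\begin{proof}
Since $\psi\psi^T=\rho I$, we have $\psi J_\alpha=\rho\gamma_\alpha\psi$ and $\tr(J_\alpha J_\beta)=-l\rho^2\delta_{\alpha\beta}$. The symmetric tensor
\[
t=-\frac{rk(r)}{d-1}\big(|dx'|^2-dr^2-(d-1)dx_n^2\big)
\]
is trace free, and $\dv t=k\,dr=\dv S$. Define the skew matrices
\[
A_\alpha=a\,\partial_\alpha r\begin{pmatrix}0&\hat\gamma\\ \hat\gamma&0\end{pmatrix}+\frac{t_{\alpha\beta}J_\beta}{l\rho^2}.
\]
We have $\ds\psi=(b'\hat\gamma,\,-(c'+\frac{d-1}rc)I)$. The first part of $A$ adds $(-ac\hat\gamma,\,-abI)$ to this. The second part adds a multiple of $t_{\alpha\beta}\gamma_\alpha\gamma_\beta\psi=0$. So $\Ds\psi=0$ by \eqref{ode}.

In $\Theta_{\alpha\beta}=\tr(\psi^T\gamma_\alpha\on_\beta\psi)$, the derivative of $\psi$ and the first part of $A$ give traces of products of one or three $\gamma$'s, which vanish. The second part gives $-t_{\alpha\beta}$. Hence $T=S-t$ is divergence free. By Lemma \ref{noether}, for any $\cA$ with $\phi^*\cA=A$, the vector $\Delta\phi-\cR$ is orthogonal to the image of $d\phi$.

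Write points near the image as $\phi(x)+y$, with $y$ in a smooth complement of that tangent space. Let $\chi_0$ be a cutoff equal to $1$ near $0$, and set
\begin{equation}\label{conn}
\cA=\chi_0(|y|)\Big(A_\alpha(x)-\frac{2\langle y,\Delta\phi(x)\rangle}{nl\rho(x)^2}J_\alpha(x)\Big)dx_\alpha .
\end{equation}
Then $\phi^*\cA=A$. Along the image, $\mathcal F(y,\phi_\alpha)=-2\langle y,\Delta\phi\rangle J_\alpha/(nl\rho^2)$. By \eqref{force}, $\langle\cR,y\rangle=\langle\Delta\phi,y\rangle$. Therefore $\Delta\phi=\cR$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]\leavevmode

\step{1} \emph{A solution concentrated near a line.} On $\R^d\times\mathbb T^1$ let
\[
\Phi(x)=\big(f_1(r),\ f_2(r)x',\ f_3(r)e^{ix_n}\big)\in\R^{d+3},
\]
with smooth positive $f_i$ chosen as follows. For $r\le1$, let $f_1=f_2=1$ and $f_3=\int_{S^{d-1}}e^{x'\cdot\omega}d\omega$. For $r\ge2$, let $f_1=r^{2-d}$ and $f_2=r^{-d}$, and let $f_3$ be the exponentially decaying fundamental solution of $1-\Delta$ on $\R^d$. Require also that $f_1'<0$ for $r>1$.

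Then $\Phi$ is harmonic outside $\mathcal C=\{1\le r\le2\}$. It is an injective immersion, because $f_1$ determines $r$ when $r>1$. It never vanishes and tends to $0$ at infinity, so it is a proper embedding into $\R^{d+3}\setminus\{0\}$. Any map of this form has $\langle\Delta\Phi,d\Phi\rangle$ equal to a radial multiple of $dr$.

Choose a smooth $\vartheta(r)$ equal to $0$ for $r\le1$ and to $\frac\pi2$ for $r\ge2$. Put
\[
a=\vartheta'+\tfrac{d-1}r\sin\vartheta\cos\vartheta,\qquad\rho=\exp\Big(-2(d-1)\int_0^r\sin^2\vartheta\,\frac{dr}r\Big).
\]
Then $(b,c)=\sqrt\rho\,(\cos\vartheta,-\sin\vartheta)$ solves \eqref{ode}. The spinor $\Psi=(bI,c\hat\gamma)$ on $V_0\oplus V_1$ equals $(I,0)$ for $r\le1$ and $(0,c_0r^{1-d}\hat\gamma)$ for $r\ge2$, where $c_0$ is a constant.

Apply Lemma \ref{design} with a thin tubular neighborhood. We get a compactly supported form $\cA_0$ on $\R^{d+3}$, vanishing near $0$ and near the image of the complement of $\mathcal C$ away from $\partial\mathcal C$, for which $(\Phi,\Psi)$ solves \eqref{EL} everywhere. Place a ball containing the image of $\Phi$ and the support of $\cA_0$ in a large flat torus $\mathbb T'$. Let $Z=\mathbb T^n\times\mathbb T'$, and pull $\cA_0$ back to $Z$.

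\step{2} \emph{Inserting a thin copy.} For the form $\cA_0$, the pair
\[
u_*=\big((x,0),\ (0,0,I)\big)
\]
is a solution on $\mathbb T^n$. Fix $a'\in\mathbb T^d$ and a small $\varrho>0$, and measure $x'$ from $a'$. Let $\zeta(r)$ equal $1$ for $r\le\varrho$ and $0$ for $r\ge2\varrho$. For small $s$ with $1/s\in\mathbb N$, put
\[
c=c_0\zeta s^{d-3/2}r^{1-d},\qquad\mathsf q=c_0\zeta's^{d-3/2}r^{1-d},\qquad b=\Big(1+2\int_r^\infty c\,\mathsf q\,dr\Big)^{1/2},\qquad a=-\frac{\mathsf q}b .
\]
These functions solve \eqref{ode}. Moreover $b$ is constant for $r\le\varrho$ and equals $1$ for $r\ge2\varrho$. Define
\[
\phi=\big(x,\ \zeta\,\Phi(x/s)\big),\qquad\psi=\big(\zeta s^{-1/2}\Psi(x/s),\ bI\big).
\]
This pair equals $u_*$ for $r\ge2\varrho$. By scale invariance it solves \eqref{EL} with the form $\cA_0$ for $r<\varrho$.

Near $\mathcal C'=\{\varrho\le r\le2\varrho\}$, the map $\phi$ takes values where $\cA_0=0$. There $\psi$ vanishes on $V_0$ and equals $(bI,c\hat\gamma)$ on $V_2\oplus V_1$. Apply Lemma \ref{design} on $\mathcal C'$. Since $\phi$ is a graph, we may take $y$ in the $\mathbb T'$ direction and use a fixed cutoff $\chi_0$. We obtain a form $\cA'$, supported in $\mathcal C'\times\mathbb T'$, such that $(\phi,\psi)$ is a smooth solution on $\mathbb T^n$ for $\cA_0+\cA'$.

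Now let $s\to0$ with $\varrho$ fixed. On $\mathcal C'$, the functions $\zeta\Phi(x/s)$, $c$, $a$ and $b-1$ tend to $0$ with all derivatives. For the oscillating component of $\Phi$ this follows from the exponential decay of $f_3$. By \eqref{conn},
\begin{equation}\label{small}
\cA'\to0\quad\text{in }C^\infty(Z).
\end{equation}
We also have $|\nabla\Phi|+|\Psi|\le C(1+r)^{1-d}$ and $|\nabla\Psi|\le C(1+r)^{-d}$. Since $d\ge3$, for $2\le p<d$ we get
\[
\int_{\{r<2\varrho\}}\Big(|\nabla(\Phi(x/s))|^p+|s^{-1/2}\Psi(x/s)|^{2p}+|\nabla(s^{-1/2}\Psi(x/s))|^{2p/3}\Big)\le Cs^{d-p}.
\]
Therefore
\begin{equation}\label{conv}
(\phi,\psi)-u_*\to0\quad\text{in }X_p:=W^{1,p}\times(L^{2p}\cap W^{1,2p/3}),\qquad2\le p<d .
\end{equation}

\step{3} \emph{Infinitely many copies.} Since $\mathcal S$ is closed and nowhere dense, there are distinct points $a'_j\in\mathbb T^d\setminus\mathcal S$ whose set of accumulation points is $\mathcal S$. Choose $\varrho_j\to0$ such that the tubes $D_j=\{|x'-a_j'|\le3\varrho_j\}$ are pairwise disjoint and miss $\mathcal S\times\mathbb T^1$. Perform Step 2 in each tube, obtaining $u_j$ and $\cA_j$. By \eqref{small} and \eqref{conv}, we can take $s_j$ so small that
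\[
\|\cA_j\|_{C^j}\le2^{-j},\qquad\|u_j-u_*\|_{X_{p_j}}\le2^{-j},\qquad\text{where }p_j=d-2^{-j}.
\]
Then $\cA=\cA_0+\sum_{j\ge1}\cA_j$ is smooth and defines a closed target $N$. The series
\[
u=(\phi,\psi)=u_*+\sum_{j\ge1}(u_j-u_*)
\]
converges in $X_p$ for every $2\le p<d$. This is the asserted integrability, with $q=2p$. By H\"older's inequality, the same convergence holds for the components in a Euclidean embedding of $N$.

The $J$-th partial sum is a smooth pair in the fixed target $N$. It solves \eqref{EL} outside $\bigcup_{j>J}D_j$. On that set it equals $u_*$, so the errors $\tau-\cR$ and $\Ds\psi$ are bounded by $C\sum_{j>J}\|\cA_j\|_{C^1}$, which tends to $0$. Convergence in $X_2=H^1\times(L^4\cap W^{1,4/3})$ lets us pass to the limit both in \eqref{EL} and in \eqref{N}. Hence $u$ is a stationary Dirac-harmonic map.

Each point outside $\mathcal S\times\mathbb T^1$ has a neighborhood that meets only finitely many tubes, so $u$ is smooth there. Each neighborhood of a point of $\mathcal S\times\mathbb T^1$ contains a full cross-section of some tube. It thus contains an open set where the $\mathbb T'$ component of $\phi$ is $0$, and an open set where the first coordinate of this component is $1$. So $\phi$ has no representative that is continuous at that point.
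\end{proof}

\end{document}
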